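\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=3cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\title{The Limit Shape of the Slow Flashcard Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Time spent reviewing old material is time not spent learning new material. I study the slow flashcard game of Novikoff, Kleinberg, and Strogatz, in which a student who sees a card for the $k$th time puts it back behind $k$ other cards. I prove that her progress converges to a limit curve, as conjectured by Lewis and Li, and I identify the curve. In particular, she reaches card $n$ at time $(c+o(1))n^2$, where $c$ is determined by a differential equation. Every reinsertion rule that grows linearly leads to the same curve. I also prove the conjecture that every card catches up with the first, and show that card $n$ does so at time $(c+o(1))(n\log n)^2$. Finally, the wait after the $k$th viewing of a card is at most linear in $k$, where the previous bound was quadratic. The conjectured bound of $2k$ holds on average, with room to spare. I do not prove it for each single wait.
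\end{abstract}

\textbf{\textit{JEL ---}} C61, D83

\section{Introduction}

We forget what we do not review, and we remember more when our reviews are spread out (Cepeda et al.\ (2006)). A student with a long list to memorize must therefore keep returning to old items, at growing intervals, while still finding time for new ones. Novikoff, Kleinberg, and Strogatz (2012) propose a simple way to do so: look at the top card of a deck and, if this is its $k$th viewing, put it back behind $k$ other cards. This \emph{slow flashcard game} has no parameters and no randomness, yet it produces an irregular schedule. Simulations led these authors, and later Lewis and Li (2014), to several conjectures about its long-run behavior. In this paper, I settle the conjectures on the speed of learning, on convergence to a limit curve, and on whether late cards catch up with early ones.

Section 2 describes the game and the conjectures. In Section 3, I divide time into rounds, one for each new card, and show that the game obeys an exact accounting rule. Each card starts with a known debt. In each round it repays an amount equal to the number of viewings by which it trails the first card, and the remaining debts determine these numbers in turn.

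In Section 4, I pass to a continuum of cards and rounds. The main step is to show that the continuous-time model has only one solution. Since any rescaling of a solution is a solution, that solution is self-similar, and the discrete game converges to it. This gives the limit curve and the speed of learning.

In Section 5, I show that a card repays its debt at an exponential rate, which determines when it catches up with the first card. In Section 6, I turn to single waiting times, which the limit curve is too coarse to control. I show that few cards can gain on the first card in the same way in the same round, and deduce a linear bound on every wait.

The closest earlier work is Lewis and Li (2014). They show that the $n$th viewing of the first card occurs between times $n^2/2$ and $n^2$, and they confine any limit curve to the region between a line and a circle. Nishimura (2018) introduces a probabilistic version of the game and a partial differential equation, and finds from them that linear reinsertion rules share one limit curve. The idea of describing the game by a continuum model is his. I derive a continuum model from an exact identity and prove that the deterministic game converges to it. To my knowledge, convergence was not previously known.

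\section{A Model of Flashcard Review}

\subsection{The Formal Model}

\paragraph{Environment}
A deck holds the cards $1,2,3,\dots$, initially in this order. At each time $t=1,2,\dots$ the student views the card in position $1$. If this is its $k$th viewing, she reinserts it in position $k+1$. Let $T_i(k)$ be the time of the $k$th viewing of card $i$, and write $t_i=T_i(1)$. Let $\kappa_i(t)$ be the number of viewings of card $i$ up to and including time $t$, and let $n(t)$ be the number of different cards seen by then.

\paragraph{Rounds}
\emph{Round $N$} consists of the times $t_N\le t<t_{N+1}$, so that time $t$ lies in round $n(t)$. Let $\lambda_i(N)=\kappa_i(t_{N+1}-1)$ be the number of viewings of card $i$ by the end of round $N$. The first card is viewed exactly once per round, so $\lambda_1(N)=N$. I measure the other cards against it.

\begin{definition}[Deficit and Debt]
For $i\le N$, the \emph{deficit} and the \emph{debt} of card $i$ in round $N$ are
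\[
u_i(N)=N-\lambda_i(N),\qquad G_i(N)=\sum_{M\ge N}u_i(M).
\]
\end{definition}

Deficits are nondecreasing in $i$ and nonincreasing in $N$, and $0\le u_i(N)\le i-1$ (Lemma \ref{lem:basic}).

\subsection{Discussion of the Model}

Lewis and Li (2014) state the following conjectures, the last of which is Conjecture 2 of Novikoff, Kleinberg, and Strogatz (2012).
\begin{enumerate}
\item \emph{Speed.} $T_1(n)\sim cn^2$ for a constant $c$, which simulations put near $0.85$.
\item \emph{Limit curve.} The points $(i,k)/\sqrt{T_i(k)}$ approach a curve $\Gamma$ that bounds a region of area $1$.\footnote{They also conjecture that each of these points lies on the outer side of $\Gamma$. I prove convergence and do not address the side.}
\item \emph{Catching up.} For each card $i$ there is a time $t$ with $\kappa_i(t)=\kappa_1(t)$. They also ask for good bounds on this time.
\item \emph{Waiting times.} $T_i(k+1)-T_i(k)\le 2k$ for all $i$ and $k$.
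\end{enumerate}
I prove the first three. For the fourth, the best known bound is quadratic in $k$. I prove a linear bound, and an averaged bound with a constant below $2$.

\paragraph{Related Literature}
Reddy et al.\ (2016) and Tabibian et al.\ (2017) optimize review schedules for students who forget at random, whereas I analyze one fixed deterministic rule. Approximating a discrete process by a differential equation is a standard method (Kurtz (1970)), as is proving uniqueness by a weighted energy estimate. The recursion in Section 3 resembles the sieves of Erd\H{o}s and Jabotinsky (1958), although I use none of their results.

\section{Review Within a Single Round}

Consider Nora, who follows the rule exactly. Her first five rounds are
\[
1\mid 2,1,2\mid 3,1,3,2\mid 4,3,4,1,2,4,3\mid 5,1,5,4,2,5,3 .
\]
By then she has seen the five cards $5,5,5,4,3$ times, so their deficits are $0,0,0,1,2$. If she continues, the deficits of card $5$ from round $5$ on are $2,1,1,1,0,\dots$, so its debt is $5$. She could have predicted this when she first saw the card at time $16$, since $16-1-\binom52=5$.

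To state the general rule, define for $0\le j\le N$
\[
m_j(N)=\#\{i\le N: u_i(N)\le j\},\qquad \eta_j(N)=\sum_{l<j}\big(m_l(N)-l\big).
\]
I call the $\eta_j(N)$ \emph{thresholds}. The appendix contains every proof.

\begin{proposition}\label{prop:debt}
All debts are finite, and $G_i(i)=t_i-1-\binom i2$. For $i\le N$ and $0\le j\le N$,
\[
u_i(N)\le j\iff G_i(N)\le\eta_j(N).
\]
\end{proposition}

In Nora's fifth round the first thresholds are $0,3,6$ and the debts are $0,0,0,1,5$, which gives back her deficits. In general, the debts determine $m_0,\eta_1,m_1,\eta_2,\dots$ one after the other, and hence the deficits. Subtracting the deficits gives the debts of the next round. We can thus follow the game without tracking the order of the deck.

\section{The Long-Run Schedule}

\subsection{Model for a Continuum of Cards}

Let $x$ index cards and $s>x$ index rounds. Proposition \ref{prop:debt} gives two expressions for a debt: the initial debt minus past repayments, and the threshold that matches the current deficit. Equating them leads to the following definition.

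\begin{definition}[Continuum Schedule]\label{def:cont}
Let $u(x,s)$ be defined for $0<x<s$, nondecreasing in $x$ and nonincreasing in $s$, with $0\le u\le x$. Set $w=x-u$ and
\[
A(x,s)=\int_0^x w(x',s)\,dx',\qquad H(x,s)=A(x,x)-\int_x^s u(x,s')\,ds'.
\]
Then $u$ is a \emph{continuum schedule} if $H=A-w^2/2$ almost everywhere.
\end{definition}

\subsection{Results for the Long-Run Schedule}

The model contains a delayed negative feedback. Long rounds give new cards large debts, and large debts keep these cards further behind in later rounds. Such a feedback could sustain cycles in which learning speeds up and slows down forever. The next result rules this out.

\begin{proposition}\label{prop:unique}
There is exactly one continuum schedule, up to equality almost everywhere.
\end{proposition}

I can now state the main result.

\begin{proposition}\label{prop:limit}
There is exactly one continuous, strictly decreasing $f:[0,1]\to[0,1]$ with $f(0)=1$ and $f(1)=0$ that satisfies $f(\xi)>1-\xi$ and
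\begin{equation}\label{eq:ode}
-f'(\xi)=\frac{f(\xi)\,\big(f(\xi)+\xi-1\big)}{\xi(1-\xi)+2\int_\xi^1 f}
\end{equation}
on $(0,1)$. It is strictly concave, and $c=\int_0^1f$ satisfies $0.79<c<0.91$. Let $\Phi(i,k)$ be the number $\Phi>0$ with $i/\Phi=f(k/\Phi)$. Then, uniformly as $i+k\to\infty$,
\[
T_i(k)=(c+o(1))\,\Phi(i,k)^2 .
\]
In particular $T_1(n)\sim T_n(1)\sim cn^2$, and the points $(i,k)/\sqrt{T_i(k)}$ approach the curve $\Gamma=\{(f(\xi),\xi)/\sqrt c:0\le\xi\le1\}$, which bounds a convex region of area $1$.
\end{proposition}

So once Nora has met $N$ cards, she has seen about $f(\xi)N$ of them at least $\xi N$ times. Summing the Taylor series of $f$ numerically gives $c\approx0.85$, in line with the simulations.\footnote{This numerical value is not rigorous and is not used in any proof.}

Suppose that her friend Omar instead puts each card back twice as deep. In a given long stretch of time he meets $\sqrt2$ times as many cards as Nora, and sees them $\sqrt2$ times less often. Apart from this change of scale, his schedule has the same shape, as Nishimura (2018) predicted.

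\begin{proposition}\label{prop:linear}
Suppose that a card is reinserted in position $p_k$ after its $k$th viewing, where $2\le p_1<p_2<\cdots$ and $p_k/k\to\rho<\infty$. Then, uniformly as $i+k\to\infty$,
\[
T_i(k)=(c+o(1))\,\rho\,\Phi(i/\rho,k)^2 .
\]
\end{proposition}

\section{Catching Up with the First Card}

Return to Nora. Card $5$ draws level with the first card within a few rounds. A late card $i$ starts with a debt of order $i^2$, and once it is no longer new it repays about a fraction $1/i$ of the debt per round. The debt should thus fall to order $i$, where only a few viewings separate the card from the first, after about $i\log i$ rounds.

\begin{proposition}\label{prop:catch}
We have $u_i(N)=0$ for all $N\ge 2i+\lceil i\log i\rceil$. The first time $\tau_i$ at which $\kappa_i(\tau_i)=\kappa_1(\tau_i)$ satisfies $\tau_i=(c+o(1))(i\log i)^2$.
\end{proposition}

Hence, of the $N$ cards that Nora has met, only about $N/\log N$ are as familiar to her as the first.

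\section{Waiting Times Between Reviews}

Nora's first waits for card $1$ are $2,3,6,5,10$. They are not monotone, and three of them equal $2k$. The limit curve controls only sums of many waits, so it does not exclude an occasional very long one. Such a wait would require many cards to gain on the first card at once, and these cards would need to have almost equal debts. I show that debts cannot bunch in this way.

\begin{proposition}\label{prop:gap}
There is a constant $C$ such that $T_i(k+1)-T_i(k)\le Ck$ for all $i$ and $k$. Moreover, fix $\gamma>0$ and let $k'=\lceil(1+\gamma)k\rceil$. Then
\[
\lim_{k\to\infty}\ \sup_i\ \frac{T_i(k')-T_i(k)}{\sum_{q=k}^{k'-1}q}=2c<1.82 .
\]
\end{proposition}

A wait after the $k$th viewing always lasts at least $k+1$, so the linear order is the correct one. The second statement says that the conjectured bound $2k$ holds on average, uniformly over all cards.

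\section{Discussion and Conclusion}

The slow flashcard game is irregular from one viewing to the next, but a single curve describes it in the long run. The reason is that its continuous-time version has only one solution, so that the accidents of the early rounds leave no trace.

Three limits remain. First, I do not prove the bound $2k$ for each single wait. A single wait depends on where each debt falls between two thresholds, and my argument controls this only up to a constant factor. Second, the proof of convergence uses compactness and gives no rate. Third, I treat only reinsertion rules that grow linearly. The accounting of Section 3 extends to faster rules, but the estimate behind Proposition \ref{prop:unique} would have to be redone.

\appendix
\section{Proofs}

\subsection{Proofs for Section 3}

The first lemma collects facts from Novikoff, Kleinberg, and Strogatz (2012) and Lewis and Li (2014). Throughout, I use that a card never moves backward, and never passes another card, unless it is itself viewed.

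\begin{lemma}\label{lem:basic}
Every card is viewed infinitely often, and $T_a(k)<T_b(k)$ for $a<b$. Also $\lambda_1(N)=N$, and each of the cards $1,\dots,N$ is viewed in round $N$.
\end{lemma}

\begin{proof}
A card in front of card $i$ can be viewed only finitely often before it is put behind card $i$. This gives the first claim.

Let $a<b$. I claim that $\kappa_a\ge\kappa_b$, and that $a$ is in front of $b$ whenever the counts are equal. This holds at the start. The counts can become equal only when $b$ is viewed for the $k$th time and $\kappa_a=k$. Card $a$ was last put in position $k+1$, so it is then in front of $b$ and is viewed before it.

Card $N+1$ stays in position $N+1$, behind cards $1,\dots,N$, until the first time that some card is viewed for the $N$th time. This time is $T_1(N)$, and card $1$ is then put directly behind card $N+1$. Hence $T_1(N)<t_{N+1}<T_1(N+1)$, so $\lambda_1(N)=N$ and $t_N\le T_1(N)$. Thus cards $1,\dots,N$ are all in front of card $N+1$ when round $N$ begins.
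\end{proof}

The monotonicity of deficits follows, as does $u_i\le i-1$. Thus $m_j(N)\ge j+1$ for $j<N$, so $\eta_j(N)-j$ is nondecreasing in $j$. Both $m_j(N)$ and $\eta_j(N)$ are nondecreasing in $N$. Finally,
\begin{equation}\label{eq:size}
\sum_{j<N}m_j(N)=\sum_{i\le N}\lambda_i(N)=t_{N+1}-1\le N^2 .
\end{equation}

\begin{lemma}\label{lem:count}
In the interval $(T_i(k),T_i(k+1)]$, the cards $1,\dots,i$ are viewed exactly $i+k+1-n(T_i(k+1))$ times in total.
\end{lemma}

\begin{proof}
The cards viewed in this interval are the $k+1$ cards that occupy the first $k+1$ positions after the move at time $T_i(k)$. A card $a\le i$ is viewed at most once, since it already has $k$ viewings and is next put behind card $i$.

Let $n=n(T_i(k+1))$ and $i<b\le n$. Either $b$ is first seen in the interval, or it has between $1$ and $k-1$ viewings at time $T_i(k)$ and is in front of card $i$. In both cases it is viewed. So exactly $n-i$ of the $k+1$ cards exceed $i$.
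\end{proof}

Proof of Proposition \ref{prop:debt}.

\begin{proof}
Let $S(i,k)=\sum_{a\le i}(\kappa_a(T_i(k))-k)\ge0$. Then $S(i,1)=t_i-i$, and by Lemma \ref{lem:count},
\begin{equation}\label{eq:S}
S(i,q)=S(i,q-1)-\big(n(T_i(q))-q\big)\qquad(q\ge2).
\end{equation}
We have $n(T_i(q))\ge q$ because $\lambda_i(N)\le N$. Since $S\ge0$, equality holds for all large $q$. Hence $u_i(N)=0$ for large $N$, and $S(i,q)=0$ for large $q$. Summing \eqref{eq:S} gives
\[
S(i,k)=\sum_{q>k}\big(n(T_i(q))-q\big)=\#\{(q,M):q>k,\ \lambda_i(M)<q\le M\},
\]
where $\lambda_i(M)=0$ for $M<i$. For $k=1$ this reads $t_i-i=G_i(i)+\binom{i-1}2$, which is the formula for $G_i(i)$.

Now let $k=\lambda_i(N)$ and $u=u_i(N)$. Each $M\ge N$ contributes $u_i(M)$ pairs and each $M<N$ contributes $(M-k)^+$. So $S(i,k)=G_i(N)+\binom u2$. At time $T_i(k)$ each card $a$ has at most $\lambda_a(N)$ viewings, and therefore
\[
S(i,k)\le\sum_{a\le i}(u-u_a(N))=\sum_{l<u}m_l(N).
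\]
This gives $G_i(N)\le\eta_u(N)$.

Suppose that $u\ge1$. The time $T_i(k+1)$ lies after round $N$, and by then each card $a\le i$ has at least $\max\{\lambda_a(N),k+1\}$ viewings. Hence $S(i,k+1)\ge\sum_{l<u-1}m_l(N)$. By \eqref{eq:S}, $S(i,k)\ge S(i,k+1)+u$. Together these give $G_i(N)\ge\eta_{u-1}(N)+1$. Thus
\begin{equation}\label{eq:sandwich}
\eta_{u-1}(N)<G_i(N)\le\eta_u(N),
\end{equation}
and the equivalence follows because $\eta_j$ increases in $j$.
\end{proof}

\subsection{Proofs for Section 4}

\begin{lemma}\label{lem:compact}
Every sequence $r\to\infty$ has a subsequence along which $u_{\lceil rx\rceil}(\lceil rs\rceil)/r$ converges to a continuum schedule at all of its continuity points.
\end{lemma}

\begin{proof}
The rescaled deficits lie in $[0,x]$ and are monotone in each variable. Choose a subsequence along which they converge at all rational points. Let $u(x,s)$ be the infimum of the limits over rational $(x',s')$ with $x<x'<s'<s$. By monotonicity, $u_i(N)/r\to u(x,s)$ whenever $(i,N)/r$ tends to a continuity point $(x,s)$ of $u$. Each line on which $x+s$ is constant contains only countably many discontinuities, so almost every point is a continuity point.

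By Proposition \ref{prop:debt}, \eqref{eq:size}, and \eqref{eq:sandwich},
\begin{align*}
G_i(N)&=\frac{i^2}2-\sum_{a<i}u_a(i-1)-\sum_{M=i}^{N-1}u_i(M)+O(N),\\
G_i(N)&=\sum_{a\le i}\big(u_i(N)-u_a(N)\big)-\frac{u_i(N)^2}2+O(N).
\end{align*}
Divide by $r^2$. By Fubini's theorem and dominated convergence, for almost every $(x,s)$ the first expression tends to $H$ and the second to $A-w^2/2$.
\end{proof}

Let $\psi(\omega)=-\omega-\log(1-\omega)$ on $[0,1)$, and define $\omega(x,s)\in(0,1)$ by $\psi(\omega)=(s-x)/x$.

\begin{lemma}\label{lem:lower}
Every continuum schedule satisfies $w\ge x\omega$ and $u\le xe^{1-s/x}$ almost everywhere. Moreover,
\[
\int_x^s\Big(\frac1{\omega(x',s)}-1\Big)\frac{dx'}{x'}\le\omega(x,s).
\]
\end{lemma}

\begin{proof}
Fix an $x$ for which $H=A-w^2/2$ holds for almost every $s$. Both $w$ and $A$ are nondecreasing in $s$, and $\partial_sH=-u$. Hence $w\,\partial_sw\ge x-w$ for almost every $s$. As long as $w<x$, the function $s\mapsto\psi(w/x)$ is therefore nondecreasing, with derivative at least $1/x$ almost everywhere. So $\psi(w/x)\ge(s-x)/x$, which is $w\ge x\omega$. The bound on $u$ follows from $1-\omega=e^{1-s/x-\omega}$.

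For the integral, substitute $a=(s-x')/x'$. Then $|dx'|/x'=|da|/(1+a)\le|da|$, and $(1/\omega-1)\,da=d\omega$.
\end{proof}

Proof of Proposition \ref{prop:unique}.

\begin{proof}
Existence follows from Lemma \ref{lem:compact}. Take two continuum schedules, distinguish the second by a bar, and set
\[
v=w-\bar w,\qquad V=A-\bar A,\qquad h=H-\bar H,\qquad q=\frac2{w+\bar w}.
\]
Definition \ref{def:cont} and Lemma \ref{lem:lower} give, almost everywhere,
\[
\partial_xV=\partial_sh=v=q(V-h),\qquad h(x,x)=V(x,x),\qquad 1\le xq\le1/\omega,
\]
as well as $|v|\le xe^{1-s/x}$ and $|V|,|h|\le2x^2e^{1-s/x}$.

Let $\beta=12/5$. Since $h(x,s)^2=V(x,x)^2+2\int_x^sh(x,\sigma)v(x,\sigma)\,d\sigma$, Fubini's theorem gives
\[
\int_0^s\frac{h(x,s)^2}{x^{2\beta}}\,dx=\int_0^sJ(\sigma)\,d\sigma,\qquad
J(\sigma)=\frac{V(\sigma,\sigma)^2}{\sigma^{2\beta}}+2\int_0^\sigma\frac{h(x,\sigma)v(x,\sigma)}{x^{2\beta}}\,dx .
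\]
All integrals converge absolutely, by the bounds above and $2\beta<5$. It suffices to show that $J\le0$ almost everywhere, since then $h=0$ and $v=\partial_sh=0$ almost everywhere.

Fix $\sigma$ and let
\[
g(x)=\int_x^\sigma\Big(q(x',\sigma)-\frac1{x'}\Big)dx' .
\]
By Lemma \ref{lem:lower}, $0\le g\le\omega<1$. The function $x^{-2\beta}e^{2g}V^2$ tends to $0$ as $x\to0$ and equals the first term of $J(\sigma)$ at $x=\sigma$. Write that term as the integral of the derivative of this function, and substitute $v=q(V-h)$. This yields
\[
J(\sigma)=-2\int_0^\sigma x^{-2\beta}\Big[qh^2+q(e^{2g}-1)hV+\frac{\beta-1}{x}e^{2g}V^2\Big]dx .
\]
The bracket is a nonnegative quadratic form in $(h,V)$ if $xq\sinh^2g\le\beta-1$. This holds because
\[
xq\sinh^2g\le\frac{\sinh^2\omega}{\omega}\le\sinh^21<\frac75 .\qedhere
\]
\end{proof}

Proof of Proposition \ref{prop:limit}.

\begin{proof}
\textbf{Step 1: The continuum schedule solves \eqref{eq:ode}.} Let $u$ be the upper semicontinuous version of the continuum schedule. For each $r>0$, the function $u(rx,rs)/r$ is also a continuum schedule. Hence $u(x,s)=sU(x/s)$ for a nondecreasing $U$. Put $W(y)=y-U(y)$ and $c=1-\int_0^1U$. Then $H(x,s)=s^2h(x/s)$, where
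\[
h(y)=y^2\Big(c-\frac12-\int_y^1\frac{U(z)}{z^3}\,dz\Big),\qquad \frac{W(y)^2}2=\int_0^yW-h(y).
\]
The second identity holds almost everywhere and has a continuous right-hand side. Since $U$ is monotone, it holds on all of $(0,1)$. It shows that $U$ is continuous, with $U(1-)=1$. Also $U(0+)=0$.

Lemma \ref{lem:lower} gives $W>0$ on $(0,1)$, so $U$ is smooth there. Differentiating gives
\begin{equation}\label{eq:Uh}
WU'=h'=(2h+U)/y .
\end{equation}
As $h(0+)=0$ and $h'\ge0$, we have $h\ge0$. If $U(y_0)=0$, then $U$ and $h$ vanish on $(0,y_0]$. Viewed as a linear system in $(U,h)$, equation \eqref{eq:Uh} would then force $U\equiv0$. So $U>0$ and $U'>0$.

Let $f$ be the inverse of $1-U$. At $\xi=1-U(y)$ we have
\[
W=f+\xi-1,\qquad 2h+U=D,\qquad\text{where } D=\xi(1-\xi)+2\int_\xi^1f .
\]
So \eqref{eq:Uh} is \eqref{eq:ode}, and $\int_0^1f=c$.

\textbf{Step 2: The solution is unique.} Let $f$ be any function as in the statement. Define $U$ and $W$ from it as above, and let $h=\int_0^yW-W^2/2$. Then \eqref{eq:Uh} holds. So $s^2h(x/s)$ has $s$-derivative $-sU(x/s)$, and it equals $A(x,x)$ at $s=x$. Moreover $yU'=D/W\ge U$, since $D\ge\xi U$ and $W\le\xi$. Hence $sU(x/s)$ is nonincreasing in $s$ and is a continuum schedule. Proposition \ref{prop:unique} now determines $f$.

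\textbf{Step 3: Concavity and bounds.} As functions of $\xi$, we have $D'=-1-2W$ and $D(0)=2c$. Let $\sigma=-f'=fW/D$. Logarithmic differentiation gives
\[
\frac{\sigma'}\sigma=\frac1W+\frac\xi D\ge\frac1\xi .
\]
Thus $f$ is strictly concave and $\sigma/\xi$ is nondecreasing. Its limit at $0$ is $1/(2c)$, so $f\le1-\xi^2/(4c)$. Integrating gives $c\le1-1/(12c)$, and hence $c\le(3+\sqrt6)/6<0.91$.

Next, $(D/f^2)'=-1/f^2$ and $D\ge0$. With Jensen's inequality this gives $2c\ge\int_0^1f^{-2}\ge c^{-2}$. So $c\ge2^{-1/3}>0.79$.

\textbf{Step 4: Convergence.} By Lemma \ref{lem:compact} and uniqueness, $u_{\lceil yN\rceil}(N)/N\to U(y)$ for every $y\in(0,1)$. Deficits are monotone in $i$, and $U$ is continuous and runs from $0$ to $1$. Therefore
\begin{equation}\label{eq:unif}
\max_{i\le N}\big|u_i(N)/N-U(i/N)\big|\to0 .
\end{equation}
By \eqref{eq:size}, $t_N\sim cN^2$.

Given $(i,k)$, let $N=n(T_i(k))\ge\max\{i,k\}$. Then $\lambda_i(N-1)<k\le\lambda_i(N)$, so $(i/N,k/N)$ is within $o(1)$ of the curve $\{\Phi=1\}$. The function $\Phi$ is continuous and homogeneous of degree one, so $\Phi(i,k)\sim N$. Finally $t_N\le T_i(k)<t_{N+1}$.
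\end{proof}

Proof of Proposition \ref{prop:linear}.

\begin{proof}
Put $p_0=1$, and let round $N$ consist of the times $t_{p_{N-1}}\le t<t_{p_N}$. Define $\lambda_i(N)$ and $u_i(N)$ as before, for $i<p_N$. Card $i$ is first seen in a round $N_i=i/\rho+o(i)$.

The proof of Lemma \ref{lem:basic}, with card $p_N$ in place of card $N+1$, shows that $\lambda_1(N)=N$ and that every card $i<p_N$ is viewed in round $N$. So deficits are monotone as before, and $u_i<N_i$. The proof of Lemma \ref{lem:count} gives the count $i+p_k-n(T_i(k+1))$. Thus \eqref{eq:S} holds with $n(T_i(q))-p_{q-1}$ in place of $n(T_i(q))-q$.

If $T_i(q)$ lies in round $\nu\le N$, this term equals $\rho(\nu-q)+o(N)$, uniformly. Let $k=\lambda_i(N)$ and $u=u_i(N)$. Summing over $q\le k$ and counting pairs $(q,M)$ as before gives
\[
\frac{S(i,k)}\rho=\frac{t_i}\rho-\frac{N_i^2}2-\sum_{M=N_i}^{N-1}u_i(M)+\frac{u^2}2+o(N^2).
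\]
The bounds on $S(i,k)$ and $S(i,k+1)$ in the proof of Proposition \ref{prop:debt} still hold, and $S(i,k)\ge S(i,k+1)$. So $S(i,k)=\sum_{a\le i}(u-u_a(N))+O(N)$. Finally, $t_i$ lies between the total numbers of viewings after rounds $N_i-1$ and $N_i$.

With the scaling $x=i/(\rho r)$ and $s=N/r$, these are the relations used in Lemma \ref{lem:compact}. So every subsequential limit is the continuum schedule. Step 4 above then applies, with $\rho cN^2(1+o(1))$ viewings after $N$ rounds.
\end{proof}

\subsection{Proofs for Section 5}

Proof of Proposition \ref{prop:catch}.

\begin{proof}
For $l<u_i(N)$ we have $m_l(N)<i$. So $G_i(N)\le i\,u_i(N)$ by Proposition \ref{prop:debt}, and $G_i(N+1)\le e^{-1/i}G_i(N)$. As $G_i(i)\le i^2$, the debt is at most $i$ in round $i+\lceil i\log i\rceil$. A positive debt falls by at least $1$ per round, which proves the first claim. Since $t_N\sim cN^2$, it also proves the upper bound on $\tau_i$.

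If $\tau_i$ lies in round $N$, then $u_i(N)\le1$. It remains to show that this forces $N\ge(1-o(1))i\log i$. Fix $\varepsilon\in(0,1/4)$, and let $a=\lceil(1-\varepsilon)i\rceil$ and $b=(1-2\varepsilon)i$. By \eqref{eq:unif} and Lemma \ref{lem:lower}, there is a constant $r$ such that $u_i(N_0)\le\varepsilon i$ for $N_0=\lceil ri\rceil$ and all large $i$.

For $N\ge N_0$ put $d=u_i-u_a$ and $X=G_i-G_a\ge0$. For $u_a\le l<u_i$ we have $m_l-l\ge b$. So \eqref{eq:sandwich} gives $X\ge(d-1)b$, and hence
\[
X(N+1)+b=X(N)-d(N)+b\ge(1-1/b)\big(X(N)+b\big).
\]
Since $U$ is strictly increasing, \eqref{eq:unif} shows that $d(N_0)$ is at least a constant times $i$. In particular $u_i(N)\ge2$ for $N\le N_0$, and $X(N_0)\ge c_\varepsilon i^2$ for some $c_\varepsilon>0$.

If $u_i(N)\le1$, then $X(N)\le G_i(N)\le i$. Thus $2i\ge c_\varepsilon i^2(1-1/b)^{N-N_0}$, which gives $N\ge(1-2\varepsilon-o(1))\,i\log i$.
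\end{proof}

\subsection{Proofs for Section 6}

Let $L_N=t_{N+1}-t_N$ be the length of round $N$.

\begin{lemma}\label{lem:long}
There is an $\varepsilon>0$ such that $L_N\ge(1+3\varepsilon)N$ for all large $N$.
\end{lemma}

\begin{proof}
Suppose that card $a<N$ is viewed only once in round $N$, and let $k=\lambda_a(N)$. The round then lies in $(T_a(k-1),T_a(k+1)]$. By Lemma \ref{lem:count}, this interval contains at most $2k+1$ viewings of the cards $1,\dots,a$. The round contains at least $a$ of them, so $a\le2\lambda_a(N)+1$.

By \eqref{eq:unif} and $U(1)=1$, there is an $\varepsilon>0$ such that this inequality fails for all $a\ge(1-4\varepsilon)N$ once $N$ is large. These cards, except possibly card $N$, are viewed at least twice in the round. All others are viewed at least once.
\end{proof}

Let $R_i(j)$ be the first round $M\ge i$ with $u_i(M)\le j$. It is nonincreasing in $j$ and nondecreasing in $i$, and $G_i(N)=\sum_{l\ge0}(R_i(l)-N)^+$. For $j\ge1$ and $M\ge j$ define
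\[
\mu_i(j)=\frac1j\sum_{l<j}R_i(l),\qquad P_j(M)=M+\frac{\eta_j(M)}j .
\]
Note that $P_j(M+1)\ge P_j(M)+1$. The next lemma shows that cards cannot bunch.

\begin{lemma}\label{lem:spread}
If $1\le j<i$ and $M=R_i(j)$, then
\begin{equation}\label{eq:between}
P_j(M-1)\le\mu_i(j)\le P_j(M).
\end{equation}
If $1\le j\le a<b$, then
\begin{equation}\label{eq:spread}
\mu_b(j)-\mu_a(j)\ge\frac{t_b-t_a-(b-a)^2}a-\log\frac aj .
\end{equation}
\end{lemma}

\begin{proof}
We have $G_i(M)=j(\mu_i(j)-M)$, so \eqref{eq:between} says that
\[
\eta_j(M-1)-j\le G_i(M)\le\eta_j(M).
\]
The upper bound is Proposition \ref{prop:debt}. For the lower bound, recall that $\eta_l-l$ is nondecreasing in $l$. If $M>i$, then $u=u_i(M-1)>j$, and \eqref{eq:sandwich} gives $G_i(M)\ge\eta_{u-1}(M-1)-(u-1)$. If $M=i$, then $G_i(i)=\eta_{i-1}(i-1)-(i-1)$ by \eqref{eq:size}. In both cases the lower bound follows.

Let $x_j=\mu_b(j)-\mu_a(j)\ge0$. For $j<a$, applying \eqref{eq:between} to both cards gives $R_b(j)-R_a(j)\le x_j+1$. Hence
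\[
x_{j+1}=\frac{jx_j+R_b(j)-R_a(j)}{j+1}\le x_j+\frac1{j+1},
\]
and so $x_j\ge x_a-\log(a/j)$.

It remains to bound $x_a$. We have $a\mu_a(a)=a^2+t_a-1-\binom a2$. Also $\mu_b(a)\ge P_a(b-1)$ by \eqref{eq:between}, and \eqref{eq:size} gives
\[
\eta_a(b-1)\ge t_b-1-(b-1-a)(b-1)-\binom a2 .
\]
Combining these yields $ax_a\ge t_b-t_a-(b-1-a)^2$.
\end{proof}

\begin{lemma}\label{lem:round}
$L_N=O(N)$.
\end{lemma}

\begin{proof}
Let $N$ be large, take $\varepsilon$ from Lemma \ref{lem:long}, and put $\theta=1/(1+\varepsilon)$. For $0\le j\le N-2$ let $\Delta_j=m_j(N)-m_j(N-1)$, and let $\delta_j=\sum_{l<j}\Delta_l$. Then $L_N=N+\delta_{N-1}$ by \eqref{eq:size}. For $j\ge1$ let $B_j=\lceil\varepsilon^{-1}\log(eN/j)\rceil$.

The $\Delta_j$ consecutive cards $a$ with $m_j(N-1)<a\le m_j(N)$ satisfy $R_a(j)=N$ and $a>j+1$. Each has a positive deficit in rounds $a,\dots,N-1$, so $N-a\le G_a(a)\le a^2$. Thus $a\ge\sqrt{N/2}$. In particular, Lemma \ref{lem:long} applies from round $a$ on, and $B_1\le\varepsilon a$. For $j\ge1$, inequality \eqref{eq:spread} therefore gives
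\[
\mu_{a+B_j}(j)-\mu_a(j)\ge(1+3\varepsilon)B_j-\varepsilon B_j-\varepsilon B_j=B_j/\theta .
\]
Splitting the $\Delta_j$ cards into steps of size $B_j$, we see that their values of $\mu(j)$ span at least $(\Delta_j-B_j)/\theta$. By \eqref{eq:between}, they span at most $P_j(N)-P_j(N-1)=1+\delta_j/j$. Hence
\[
\delta_{j+1}=\delta_j+\Delta_j\le(1+\theta/j)\,\delta_j+B_j+1\qquad(1\le j\le N-2).
\]
The $\Delta_0$ cards with $R_a(0)=N$ all have $\mu_a(1)=N$, so the same splitting gives $\delta_1=\Delta_0\le B_1$. Iterating,
\[
\delta_{N-1}\le(eN)^\theta B_1+\sum_{j=1}^{N-2}(N/j)^\theta(B_j+1)=O(N),
\]
because $\theta<1$.
\end{proof}

\begin{lemma}\label{lem:young}
Let $\ell=T_i(k+1)-T_i(k)$ and $N=n(T_i(k))$. If $10k\le N-1$, then
\[
\tfrac45\ell\le k+1+3\sqrt{2\ell}.
\]
\end{lemma}

\begin{proof}
I first show that for $a\le M$,
\begin{equation}\label{eq:circle}
(\lambda_a(M)+2)^2>M^2-a^2 .
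\end{equation}
Let $u=u_a(M)$, $w=a-u$, and $x=M-a$, so that $\lambda_a(M)=w+x$. The claim is trivial if $u=0$. Otherwise \eqref{eq:sandwich} gives
\[
xu\le G_a(a)-G_a(M)<\eta_{a-1}(a)-\eta_{u-1}(a)\le\sum_{l=u-1}^{a-2}(a-l)\le\frac{(w+2)^2}2 .
\]
Hence $(w+2+x)^2>2x(a-w)+2xw+x^2=M^2-a^2$, which is \eqref{eq:circle}.

The interval $(T_i(k),T_i(k+1)]$ lies in rounds $N$ and $N+1$ and contains $k+1$ different cards. So $\ell$ equals $k+1$ plus the number of repeated viewings. The wait after a $q$th viewing is at least $q+1$, so each of the cards $N-1$, $N$, and $N+1$ is repeated at most $\sqrt{2\ell}$ times.

Consider a card $a=N-1-x$ with $x\ge1$. By \eqref{eq:circle}, its waits inside the interval are at least $\lambda_a(N-1)+2>\sqrt{x(N-1)}$. It can be repeated only after a viewing numbered at most $k-1$, since otherwise it goes behind card $i$. This requires $\lambda_a(N-1)+2\le k$, and so $x<k^2/(N-1)$. Summing $\ell/\sqrt{x(N-1)}$ over these $x$ gives at most $2k\ell/(N-1)\le\ell/5$ repetitions.
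\end{proof}

Proof of Proposition \ref{prop:gap}.

\begin{proof}
Let $N=n(T_i(k))$. If $10k\le N-1$, then Lemma \ref{lem:young} bounds the wait by $\frac54k+O(\sqrt k)$. Otherwise the wait is at most $L_N+L_{N+1}=O(N)=O(k)$, by Lemma \ref{lem:round}. This proves the first claim.

For the second claim, note that $\sum_{q=k}^{k'-1}q\sim(k'^2-k^2)/2$. For $i=1$ the ratio tends to $2c$ by Proposition \ref{prop:limit}. For $i>10k'$ it is at most $\frac54+o(1)<2c$, by Lemma \ref{lem:young}. For $i\le10k'$, Proposition \ref{prop:limit} gives
\[
T_i(k')-T_i(k)=c\big(\Phi(i,k')^2-\Phi(i,k)^2\big)+o(k^2),
\]
so it suffices to show that $\partial_k\Phi^2\le2k$.

Write $\xi=k/\Phi$, and let $W$ and $D$ be as in the proof of Proposition \ref{prop:limit}. Differentiating $i=\Phi f(k/\Phi)$ and using \eqref{eq:ode} gives
\[
\partial_k\Phi^2=\frac{2k}{\xi^2+\xi D/W}.
\]
Concavity of $f$ gives $2\int_\xi^1f\ge(1-\xi)f$, so $D\ge(1-\xi)(f+\xi)$. Since $f\le1$, we have $\xi(f+\xi)\ge(1+\xi)W$. Hence $\xi D\ge(1-\xi^2)W$, and the denominator is at least $1$.
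\end{proof}

\section*{References}

Cepeda, Nicholas J., Harold Pashler, Edward Vul, John T. Wixted, and Doug Rohrer. 2006. ``Distributed Practice in Verbal Recall Tasks: A Review and Quantitative Synthesis.'' \emph{Psychological Bulletin} 132 (3): 354--380.

Erd\H{o}s, Paul, and Eri Jabotinsky. 1958. ``On Sequences of Integers Generated by a Sieving Process.'' \emph{Indagationes Mathematicae} 20: 115--128.

Kurtz, Thomas G. 1970. ``Solutions of Ordinary Differential Equations as Limits of Pure Jump Markov Processes.'' \emph{Journal of Applied Probability} 7 (1): 49--58.

Lewis, Joel Brewster, and Nan Li. 2014. ``Combinatorial Aspects of Flashcard Games.'' \emph{Annals of Combinatorics} 18. Preprint ``Flashcard Games,'' arXiv:1210.2419.

Nishimura, Joel. 2018. ``Critically Slow Learning in Flashcard Learning Models.'' \emph{Chaos} 28. arXiv:1805.00051.

Novikoff, Timothy P., Jon M. Kleinberg, and Steven H. Strogatz. 2012. ``Education of a Model Student.'' \emph{Proceedings of the National Academy of Sciences} 109 (6): 1868--1873.

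Reddy, Siddharth, Igor Labutov, Siddhartha Banerjee, and Thorsten Joachims. 2016. ``Unbounded Human Learning: Optimal Scheduling for Spaced Repetition.'' In \emph{Proceedings of KDD '16}. arXiv:1602.07032.

Tabibian, Behzad, Utkarsh Upadhyay, Abir De, Ali Zarezade, Bernhard Sch\"olkopf, and Manuel Gomez-Rodriguez. 2017. ``Optimizing Human Learning.'' arXiv:1712.01856.

\end{document}
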